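# Totally real divisors on curves of large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The totally real divisor threshold $\mathrm N(X)$ of a real curve is the least degree in which every divisor class contains an effective divisor supported on the real points. We prove a lower bound for $\mathrm N(X)$ that holds for every smooth curve of genus $g$ with fewer than $g$ real components. It is exponential in the reciprocal of the extremal length $\lambda$ of the real locus, and the numerical constant in the exponent cannot be increased. For curves with large systole and a spectral gap we prove a matching upper bound, so that $\log\mathrm N(X)\asymp g/\lambda+\log g$. As applications, the threshold is at least $\exp(cg/\log g)$ for Fermat curves and for the modular curves $X_0(p)$, and typically at least $\exp(c\sqrt g)$ for random plane curves.

## 1. Introduction

Let $X$ be a smooth projective curve over $\mathbb R$ of genus $g\ge2$ whose real locus has $r>0$ connected components. We call a divisor class *totally real* if it contains an effective divisor supported on $X(\mathbb R)$. Building on work of Krasnov [Kra], Scheiderer proved the following.

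**Theorem** ([Sch]). *All divisor classes on $X$ of large enough degree are totally real.*

The least degree in which this happens is the *totally real divisor threshold* $\mathrm N(X)$. Huisman [Hui] and Monnier [Mon] showed that $\mathrm N(X)\le 2g-1$ if $r\ge g$. Monnier also showed that always $\mathrm N(X)\ge g+1$.

Extending an example of Benoist and Wittenberg [BW], Baldi, Kummer and Plaumann [BKP] proved that $\mathrm N$ is unbounded in every topological type with $r<g$. They also bounded it from below in terms of the volume of the real Jacobian and the Bergman length of $X(\mathbb R)$. Related examples appear in [LMP] and [B+].

In these works, large thresholds come from degenerating a curve of fixed genus. We show that no degeneration is needed: in large genus, the threshold is very large for many standard curves. The relevant invariant is conformal.

**Definition 1.1.** Let $S_1,\dots,S_r$ be the components of $X(\mathbb R)$. A *system of collars* consists of disjoint, conformally embedded cylinders
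$$A_i=\{x+\mathrm iy : x\in\mathbb R/\mathbb Z,\ |y|\le M_i/2\}\subset X(\mathbb C)$$
on which complex conjugation acts by $y\mapsto-y$, with $S_i=\{y=0\}$. The *extremal length of the real locus* is
$$\lambda=\lambda(X)=\inf\sum_{i=1}^r\frac1{M_i},$$
where the infimum is over all systems of collars.

Put $h=g-r+1$ if $X(\mathbb R)$ disconnects $X(\mathbb C)$, and $h=g-r$ otherwise. Then $h=0$ exactly in the two cases treated by Huisman and Monnier.

**Theorem A** (see Section 3.1). *If $0<r<g$, then*
$$\mathrm N(X)\ \ge\ N_0:=\frac1{53\,g^3}\exp\left(\frac\pi4\cdot\frac{h(h+2)}{h+r-1}\cdot\frac1{\lambda(X)}\right).$$
*More precisely, for $1\le m\le N_0$ the proportion of totally real classes of degree $m$ is at most $(m/N_0)^{g-1}$.*

Inserting a cylinder of height $T$ along each $S_i$ preserves the topological type and gives $\lambda\le r/T$. So Theorem A contains the unboundedness theorem of [BKP], with an explicit rate. Its main new content is the dependence on $g$: if $r\le g/2$, the exponent is at least $\pi g/(16\lambda)$.

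The next result shows that $g/\lambda$ is the right quantity. Give $X(\mathbb C)$ its hyperbolic metric. Let $\operatorname{sys}(X)$ be the length of its shortest closed geodesic, and $\operatorname{gap}(X)$ the first positive eigenvalue of its Laplacian.

**Theorem B** (see Section 4). *Fix $s>0$. If $\operatorname{sys}(X)\ge s$, $\operatorname{gap}(X)\ge s$ and $r\le g/2$, then*
$$c\left(\frac g\lambda+\log g\right)\le\log\mathrm N(X)\le C\left(\frac g\lambda\Bigl(1+e^{-\operatorname{sys}(X)/4}\log g\Bigr)+\log g\right),$$
*where $c,C>0$ depend only on $s$. In particular, if also $\operatorname{sys}(X)\ge4\log\log g$, then*
$$\log\mathrm N(X)\asymp\frac g\lambda+\log g .$$

Under these hypotheses $\lambda$ is comparable to the hyperbolic length of $X(\mathbb R)$, by Lemma 2.3.

One motivation for studying $\mathrm N(X)$ is to count the real intersection points of $X$ with a hypersurface. By Riemann–Roch, each class of degree at least $g$ has an effective member with at most $g$ non-real points. When the real locus is short, this trivial bound is asymptotically optimal for most embeddings, up to exponentially large degrees.

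**Theorem C** (see Section 3.2). *Suppose that $\operatorname{sys}(X)\ge s$, and let $d\ge1$. Outside a proportion $2^{-g}$ of the classes $L$ of degree $d$, the following holds. For every $k\ge1$, every effective real divisor in $|kL|$ has at least*
$$g-C\Bigl(\lambda\log(kd)+\sqrt{\lambda g\log g}\Bigr)$$
*non-real points, counted with multiplicity. Here $C$ depends only on $s$.*

The invariant $\lambda$ is easy to estimate, and no period matrix is needed to apply these results.

**Theorem D** (see Section 5).

1. *The Fermat curve $x^d+y^d=z^d$ satisfies $\log\mathrm N\ge c\,d^2/\log d$ for large $d$.*
2. *The modular curve $X_0(p)$ satisfies $\log\mathrm N\ge c\,p/\log p$ for large primes $p$.*
3. *For each $\varepsilon>0$ and all large $d$, a Kostlan random plane curve of degree $d$ satisfies $\log\mathrm N\ge c\,\varepsilon d$ with probability at least $1-\varepsilon$.*
4. *The Hurwitz curves with group $\mathrm{PSL}_2(\mathbb F_p)$, $p\equiv\pm1 \bmod 7$, with the real structure of Section 5.3, satisfy $\log\mathrm N\asymp g^{2/3}$ as $p\to\infty$.*

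**Example E** (see Section 5.4). For the genus two family $X_\varepsilon$ of [BKP], Theorem A gives $\mathrm N(X_\varepsilon)\ge\varepsilon^{-1/2}/424$. This has the order of the upper bound proved there, so the constant $\pi/4$ in Theorem A cannot be increased.

The idea of bounding $\mathrm N(X)$ by comparing volumes in the Jacobian is taken from [BKP]. The new step is to expand the Abel–Jacobi map in Fourier series on the collars, and to express the coefficients as integrals on a *second* real curve, obtained by collapsing the collars. Abel's theorem on that curve bounds all the determinants that occur, uniformly over the moduli space.

Some questions remain open. In the first three parts of Theorem D we prove only lower bounds. We do not show that the exponent in Theorem A is optimal in every topological type. Theorem C concerns most classes, and says nothing about a prescribed one such as the hyperplane class of a plane curve.

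### 1.1. Organization

Section 2 contains the estimates for extremal length and for periods. Section 3 proves Theorems A and C, and Section 4 proves Theorem B. The examples are treated in Section 5.

### 1.2. Notations and preliminaries

Curves are smooth, projective and geometrically irreducible. We identify $X$ with the Riemann surface $X(\mathbb C)$, write $\sigma$ for complex conjugation, and orient each $S_i$. If $X(\mathbb R)=\varnothing$, we put $\mathrm N(X)=\infty$.

Let $V\cong H^1(X,\mathbb R)^\sigma$ be the $g$-dimensional space of $\sigma$-invariant real harmonic $1$-forms. These are the real parts of the holomorphic differentials defined over $\mathbb R$. The group $\Lambda=H_1(X,\mathbb Z)^\sigma$ is a lattice in $V^*$, and $V^*/\Lambda$ is the identity component of the real Jacobian.

The real divisor classes of degree $m$ form $2^{r-1}$ translates of this torus, distinguished by the parities of their degrees on the $S_i$; see [GH]. We normalize volumes and determinants on $V^*$ so that each translate has volume $1$. Proportions refer to this measure.

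The classes $[S_i]\in\Lambda$ span a subspace of dimension at most $g-h$. Indeed, if $X(\mathbb R)$ disconnects $X$, a signed sum of them bounds one half.

For $\alpha\in V$, let $\|\alpha\|=\sup_X|\alpha|$, measured in the hyperbolic metric. We give $V^*$ the dual norm. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ denote the conformally invariant $L^2$ product and norm on $1$-forms. Positive constants $c,C$ may change from line to line. They are absolute, or depend only on $s$ when $s$ is present.

## 2. Periods and conformal properties of real curves

### 2.1. The extremal length of the real locus

The $S_i$ are distinct simple closed geodesics, so they are essential and pairwise non-isotopic. For a conformal metric $\rho$, let $L_\rho$ be the infimum of the total length of $r$ closed curves freely homotopic to $S_1,\dots,S_r$.

**Lemma 2.1.** *We have $\lambda(X)=\sup_\rho L_\rho^2/\operatorname{Area}(\rho)$.*

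*Proof.* We use the theorem of Jenkins and Strebel; see [Str, §21] and [KPT, §3]. It says that the supremum equals the minimum of $\sum 1/\operatorname{Mod}(A_i)$ over disjoint open annuli homotopic to the $S_i$. The minimum is attained by the cylinders of the unique Jenkins–Strebel differential with these core classes and all heights equal to $1$.

By uniqueness, $\sigma$ preserves each cylinder. It also preserves the oriented core class, so it acts by $z\mapsto\bar z$ or by $z\mapsto\bar z+\frac12$.

Lift the $i$-th cylinder to the annular covering associated with $S_i$. The lift is connected and invariant under the reflection in the core geodesic, so it meets that geodesic. Hence $\sigma$ acts by $z\mapsto\bar z$, with fixed circle $S_i$. Slightly shrinking the cylinders gives systems of collars. ∎

A *real disc* is an injective holomorphic map $f\colon\mathbb D\to X$ from the unit disc that commutes with conjugation.

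**Lemma 2.2.** *Let $f_1,\dots,f_n$ be real discs such that the arcs $f_j([-\frac12,\frac12])$ cover $X(\mathbb R)$. If each point of $X$ lies in at most $b$ of the discs, then $\lambda(X)\le10\,bn$ and $r\le n$.*

*Proof.* Fix $\rho$. Let $a_j$ be the area of $f_j(\mathbb D)$, and $L_j(t)$ the length of the image of the circle $|z|=t$. Cauchy–Schwarz gives $\int_{1/2}^1L_j(t)^2\,dt/t\le2\pi a_j$. So $L_j(t_j)^2\le10a_j$ for some $t_j\in(\frac12,1)$.

From the arcs $f_j((-t_j,t_j))$, choose a minimal cover of $S_i$. Lift the corresponding discs to the universal covering, along a geodesic over $S_i$. On one side of this geodesic, consecutive boundary semicircles have interlacing endpoints, so they meet. Concatenating pieces of them and projecting to $X$ gives a closed curve homotopic to $S_i$. Therefore
$$L_\rho^2\le\Bigl(\sum_jL_j(t_j)\Bigr)^2\le10\,n\sum_ja_j\le10\,bn\operatorname{Area}(\rho).$$
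Now apply Lemma 2.1. The bound on $r$ is clear. ∎

**Lemma 2.3.** *Let $\ell$ be the hyperbolic length of $X(\mathbb R)$, and let $w=\operatorname{sys}(X)/4$. The open $w$-neighbourhoods of the $S_i$ are disjoint embedded annuli. If $\operatorname{sys}(X)\ge s$, then $\lambda\asymp\ell$ and $rs\le\ell\le Cg$.*

*Proof.* The reflection in any lift of any $S_i$ to the hyperbolic plane is a lift of $\sigma$. The product of two distinct such reflections is a nontrivial deck transformation. It translates by twice the distance between the two geodesics, so this distance is at least $2w$. This proves the first claim.

If $S_i$ has length $\ell_i\ge s$, its annulus has area $2\ell_i\sinh w$ and modulus $2\arctan(\sinh w)/\ell_i$. This gives $\ell\le Cg$ and $\lambda\le C\ell$. Conversely, any collar of $S_i$ lifts to the annular covering, which has modulus $\pi/\ell_i$. So $\lambda\ge\ell/\pi$. ∎

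### 2.2. Determinants of real integrals

**Lemma 2.4.** *Let $\psi_1,\dots,\psi_g$ be bounded measurable real functions on $X(\mathbb R)$. Define $\xi_j\in V^*$ by $\xi_j(\alpha)=\int_{X(\mathbb R)}\psi_j\,\alpha$. Then*
$$|\det(\xi_1,\dots,\xi_g)|\le2^{r-1}g^{g/2}\prod_j\sup|\psi_j| .$$

*Proof.* Let $\alpha_1,\dots,\alpha_g$ be dual to a basis of $\Lambda$. By the integral form of the Cauchy–Binet formula,
$$\det\bigl(\xi_j(\alpha_l)\bigr)=\frac1{g!}\int_{X(\mathbb R)^g}\det\bigl(\psi_j(x_k)\bigr)\det\bigl(\alpha_l(x_k)\bigr).$$
Hadamard's inequality bounds the first determinant in the integrand by $g^{g/2}\prod\sup|\psi_j|$.

The second is the Jacobian of the map $(x_1,\dots,x_g)\mapsto[x_1+\dots+x_g]$. Where it does not vanish, the divisor is nonspecial, and hence is the only effective divisor in its class. On this set the map is at most $g!$-to-one. Its target has volume $2^{r-1}$, so $\int|\det(\alpha_l(x_k))|\le g!\,2^{r-1}$. ∎

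### 2.3. Collapsing the collars

Fix a system of collars and a number $\delta>0$ with $b_i:=M_i/2-2\delta>0$ for all $i$. Let $B_i=\{|y|\le b_i\}\subset A_i$.

Collapse each vertical segment of each $B_i$ to a point, and use $x+\mathrm i(y-b_i\operatorname{sgn}y)$ as a holomorphic coordinate across the resulting circle $S_i'$. This produces a real curve $X'$ of the same topological type as $X$, with real components $S_1',\dots,S_r'$.

The collapsing map $p\colon X\to X'$ is an equivariant Lipschitz homotopy equivalence. It identifies the spaces $V$ and the lattices $\Lambda$ of the two curves. For $\alpha\in V$, let $\alpha'$ be the harmonic form on $X'$ in the corresponding class.

For $k\ge1$ and $f(x)=\cos2\pi kx$ or $f(x)=\sin2\pi kx$, define $\xi_{i,f}\in V^*$ by
$$\xi_{i,f}(\alpha)=\int_{S_i}f\,\alpha .$$

**Proposition 2.5.** *There is a function $\psi$ on $X'(\mathbb R)$ such that*
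$$\xi_{i,f}(\alpha)=\int_{X'(\mathbb R)}\psi\,\alpha'\quad\text{for all }\alpha\in V,\qquad \sup|\psi|\le\Bigl(1+\frac1{4\delta}\Bigr)e^{-2\pi kb_i}.$$

*Proof.* We first construct a function $u$ on $X$ with
$$\int_{S_i}f\,d\varphi+\langle du,d\varphi\rangle=0\qquad\text{for all Lipschitz functions }\varphi.\tag{1}$$
On $A_i$ put
$$u_0=\frac{f'(x)}{4\pi k}\,e^{-2\pi k|y|}.$$
Then $-\Delta u_0$ is the measure $f'(x)\,dx$ on $S_i$. So $u_0$ satisfies (1) for $\varphi$ supported in $A_i$.

Let $\chi(y)$ equal $1$ for $|y|\le b_i+\delta$ and decrease linearly to $0$ at $|y|=b_i+2\delta$. Testing $u_0$ against $\chi\varphi$, we find
$$R(\varphi):=\int_{S_i}f\,d\varphi+\langle d(\chi u_0),d\varphi\rangle=\iint\chi'(y)\bigl(u_0\,\partial_y\varphi-\varphi\,\partial_yu_0\bigr)\,dx\,dy .$$
Integrate the second term by parts in $x$. The integrand becomes $\chi'$ times the scalar product of $\nabla\varphi$ with a vector of length $\frac12e^{-2\pi k|y|}$. Thus $|R(\varphi)|\le\delta^{-1/2}e^{-2\pi kb_i}\|d\varphi\|_2$.

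By the Riesz representation theorem, there is a function $u_1$ on $X$ with $\langle du_1,d\varphi\rangle=-R(\varphi)$ and
$$\|du_1\|_2\le\delta^{-1/2}e^{-2\pi kb_i}.\tag{2}$$
It is unique up to a constant, hence $\sigma$-invariant. It is harmonic on $\{|y|<b_j+\delta\}\subset A_j$ for every $j$. The function $u=\chi u_0+u_1$ satisfies (1).

Now let $\alpha\in V$ and $\beta=p^*\alpha'$. Then $\beta=\alpha+d\varphi$ with $\varphi$ Lipschitz. Also $\langle\alpha,du\rangle=0$, since $\alpha$ is harmonic. So (1) gives
$$\xi_{i,f}(\alpha)=\int_{S_i}f\beta+\langle\beta,du\rangle .$$

The complement of the bands $B_j$ contributes nothing to the last term. This follows from Stokes' theorem, because $*\alpha'$ is closed and restricts to zero on $X'(\mathbb R)$. On $B_j$ we have $\beta=a_j(x)\,dx$, where $a_j(x)\,dx$ is the restriction of $\alpha'$ to $S_j'$.

Since $\int_{-b_i}^{b_i}\partial_xu_0\,dy=-(1-e^{-2\pi kb_i})f$, the required formula holds with
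$$\psi|_{S_j'}=\mathbf 1_{j=i}\,e^{-2\pi kb_i}f+\int_{-b_j}^{b_j}\partial_xu_1\,dy .$$

It remains to bound the last integral. On $\{|y|<b_j+\delta\}$ write
$$u_1=\sum_{l\in\mathbb Z}c_l\,e^{2\pi\mathrm ilx}\cosh2\pi ly,\qquad \gamma_l=|c_l|\sinh(2\pi|l|b_j).$$
The integral has absolute value at most $2\sum_{l\ne0}\gamma_l$. On the other hand,
$$\|du_1\|_2^2\ge\sum_{l\neq0}2\pi|l|\,|c_l|^2\sinh\bigl(4\pi|l|(b_j+\delta)\bigr)\ge\sum_{l\ne0}4\pi|l|\,e^{4\pi|l|\delta}\gamma_l^2 .$$
We have $\sum_{l\ne0}e^{-4\pi|l|\delta}/(4\pi|l|)\le1/(8\pi^2\delta)$. Cauchy–Schwarz and (2) therefore give $2\sum\gamma_l\le e^{-2\pi kb_i}/(4\delta)$. ∎

## 3. Lower bounds: volumes in the Jacobian

### 3.1. Arbitrary curves

*Proof of Theorem A.* Put
$$\kappa=\frac{h(h+2)}{4(h+r-1)}\le\frac g2 .$$
If $\lambda\ge g$, then $N_0<1$ and there is nothing to prove. Otherwise choose collars with $\mu:=\sum1/M_i<g$, and take $\delta=1/(8g)$ in Section 2.3.

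Since $M_i\ge1/\mu$, we have $2b_i\ge M_i(1-4\delta\mu)>0$. Hence
$$\tau:=\Bigl(\sum_i\frac1{2\pi b_i}\Bigr)^{-1}\ge\frac\pi\mu-\frac\pi{2g}\ge\frac\pi{2g}.\tag{3}$$
Put $q=e^{-\tau}$, so that $(1-q)^{-1}\le1+1/\tau\le g+1$.

By Fourier expansion, integration along $S_i$ from $0$ to $x$ is the following element of $V^*$:
$$x\,[S_i]+\sum_{k\ge1}\frac{\sin(2\pi kx)\,\xi_{i,\cos2\pi kx}+(1-\cos2\pi kx)\,\xi_{i,\sin2\pi kx}}{\pi k}.$$
Consider the effective divisors of degree $m$ on $X(\mathbb R)$ with a prescribed degree on each $S_i$. There are at most $(m+1)^{r-1}$ such prescriptions. For each of them, since $[S_i]\in\Lambda$, the classes lie in one translate of the image of
$$Z=\sum_i[0,1]\cdot[S_i]+\sum_{i,f}\Bigl[-\frac m2,\frac m2\Bigr]\cdot\xi_{i,f}\ \subset V^* .$$

The volume of a finite sum of segments is the sum of the absolute values of the determinants of all $g$-element subsets of the segment vectors [She]. By passing to the limit, the same holds for $Z$. A nonzero determinant uses at most $g-h$ of the vectors $[S_i]$. It therefore uses $n\ge h$ of the vectors $m\,\xi_{i,f}$.

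We bound each determinant by Proposition 2.5 and Lemma 2.4, applying the lemma *to the curve $X'$*. The vector $[S_i]$ corresponds to the indicator function of $S_i'$. The proportion $P_m$ of totally real classes of degree $m$ thus satisfies
$$P_m\le(m+1)^{r-1}g^{g/2}\sum_{n=h}^g\binom r{g-n}\bigl((2g+1)m\bigr)^nE_n .\tag{4}$$
Here $E_n$ is the $n$-th elementary symmetric function of the numbers $e^{-2\pi kb_i}$, for $k\ge1$ and $1\le i\le r$, each listed twice.

At most $T/\tau$ pairs $(i,k)$ satisfy $2\pi kb_i\le T$. So the $j$-th smallest of the numbers $2\pi kb_i$ is at least $j\tau$. Comparing with the sequence $q,q,q^2,q^2,\dots$ gives
$$E_n\le\sum_{a+b=n}\frac{q^{a(a+1)/2+b(b+1)/2}}{(1-q)^n}\le(g+1)^{n+1}q^{n(n+2)/4}.$$

For $n\ge h$, put $\nu=n+r-1$. Then $\nu\ge\max(r,g-1)$, which implies $2^rg^{g/2}(g+1)\le(6g)^\nu$. Moreover $(2g+1)(g+1)\le4g^2$, and $n(n+2)/(4\nu)\ge\kappa$ because the left side increases with $n$. So (4) yields
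$$P_m\le\max_{h\le n\le g}\bigl(24\,g^3m\,q^\kappa\bigr)^{n+r-1}.$$

By (3) we have $q^\kappa\le e^{\pi/4}e^{-\pi\kappa/\mu}$, and $24e^{\pi/4}<53$. Letting $\mu\to\lambda$, we obtain $P_m\le(m/N_0)^{g-1}$ for $m\le N_0$. In particular $P_m<1$ for $m<N_0$. ∎

### 3.2. Counting non-real points

**Lemma 3.1.** *Suppose that $\operatorname{sys}(X)\ge s$. Every point of $V^*/\Lambda$ has a representative of norm at most $Cg^2$. A ball of radius $\varepsilon$ in $V^*$ has volume at most $(Cg\varepsilon)^g$.*

*Proof.* Comparing areas shows that the diameter of $X$ is at most $Cg$. So $H_1(X,\mathbb Z)$ is generated by loops $\gamma$ of length at most $Cg$. The vectors $\gamma+\sigma\gamma\in\Lambda$ span $V^*$ and have norm at most $Cg$. This proves the first claim.

A nonzero $v\in\Lambda$ has nonzero intersection number with one of these loops $\gamma$. Let $\eta$ be the harmonic Poincaré dual of $\gamma$. The mean value inequality gives $\sup|\eta|\le C\|\eta\|_2$, while
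$$\|\eta\|_2^2=\Bigl|\int_\gamma*\eta\Bigr|\le Cg\sup|\eta| .$$
Hence $\sup|\eta|\le Cg$. The form $\frac12(\eta+\sigma^*\eta)\in V$ takes a nonzero integer value on $v$, so $\|v\|\ge c/g$. A ball of radius $c/(3g)$ therefore embeds in the torus, and has volume at most $1$. ∎

*Proof of Theorem C.* We use the classical entropy estimate for analytic functions by Taylor coefficients [KT]. Fix a degree $m\ge1$ and put
$$t=\max\Bigl(1,\ \log m,\ \sqrt{g\log g/\lambda}\Bigr),\qquad\varepsilon=e^{-t}.$$
For $0\le a\le g$, let $W$ be the set of classes of degree $m$ containing an effective real divisor with at most $g-a$ non-real points. We cover $W$ by small balls.

By Lemma 2.3, we can divide $X(\mathbb R)$ into at most $C\lambda\le Cg$ arcs of length at most $1/2$. Parametrize each at constant speed by $x\in[-1,1]$. By Cauchy's estimates on the universal covering, the Abel–Jacobi map on an arc is a constant plus $\sum_{j\ge1}v_jx^j$, with $\|v_j\|\le Ce^{-j}$.

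The real part of a divisor therefore contributes through the number of its points on each arc and their power sums, which lie in $[-m,m]$. Discard the terms with $j>2t$, and round the other power sums to multiples of $\varepsilon$. The error is at most $Cg\varepsilon$, and there are at most $\exp(C\lambda t^2)$ outcomes.

The non-real part consists of at most $(g-a)/2$ conjugate pairs. Replace one point of each pair by a nearest point in an $\varepsilon$-net of $X$ with at most $Cg\varepsilon^{-2}$ elements, and the other by its conjugate. The error is at most $g\varepsilon$, and there are at most $(Cg)^g\varepsilon^{-(g-a)}$ outcomes.

By Lemma 3.1,
$$\operatorname{vol}W\le\exp\bigl(Cg\log g+C\lambda t^2-at\bigr).$$
Now $\lambda t^2\ge g\log g$ and $\lambda t^2\ge c\log m$. Take $a=C'\lambda t$ with $C'$ large. If $a>g$, there is nothing to prove in this degree. Otherwise $\operatorname{vol}W\le4^{-g}m^{-2}$.

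Multiplication by $k$ maps each component in degree $d$ onto a component in degree $kd$, and taking preimages preserves volume. So the proportion of classes $L$ for which some multiple $kL$ lies in the corresponding set $W$ is at most $\sum_k4^{-g}k^{-2}\le2^{-g}$.

Finally, $\lambda\le Cg$ gives $\lambda t\le C(\lambda\log m+\sqrt{\lambda g\log g})$. ∎

## 4. Upper bounds: potential theory

In this section $\operatorname{sys}(X)\ge s$ and $\operatorname{gap}(X)\ge s$. We keep the notations $\ell$ and $w$ of Lemma 2.3. We first show that a differential cannot be too small on the real locus.

**Proposition 4.1.** *Every $\alpha\in V$ satisfies $\|\alpha\|\le K\sup_{X(\mathbb R)}|\alpha|$, where*
$$\log K=C\Bigl(\frac g\ell\bigl(1+e^{-w}\log g\bigr)+\log g\Bigr).$$

*Proof.* Let $A=4\pi(g-1)$ be the area of $X$, let $p_t$ be the heat kernel, and let
$$G=\int_0^\infty(p_t-1/A)\,dt$$
be the Green function.

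The bound on the systole gives $p_1(x,x)\le C$. The spectral gap then gives $|p_t-1/A|\le Ce^{-s(t-1)}$ for $t\ge1$. Split the integral defining $G$ at $t=1+s^{-1}\log A$. Since $p_t$ is a probability density, we obtain
$$G\ge-\frac{C\log g}g,\qquad G\nu\le C\,D\log g\tag{5}$$
for every probability measure $\nu$ with density at most $D$. Here $G\nu(x)=\int G(x,y)\,d\nu(y)$.

Let $\mu$ be normalized length on $X(\mathbb R)$. Let $\nu$ be normalized area on its $w$-neighbourhood, which has density $1/(2\ell\sinh w)$. At distance $t\le w$ from $X(\mathbb R)$, put
$$v=\int_t^w\frac{1-\sinh y/\sinh w}{2\ell\cosh y}\,dy,$$
and put $v=0$ elsewhere. In Fermi coordinates one checks that $-\Delta v=\mu-\nu$. Also $0\le v\le\pi/(4\ell)$. Since $G\mu-G\nu$ is $v$ minus its mean, (5) gives
$$G\mu\le\frac C\ell\bigl(1+e^{-w}\log g\bigr).\tag{6}$$

Let $\alpha\ne0$, and let $z_1,\dots,z_{2g-2}$ be the zeros of the holomorphic form $\alpha+\mathrm i*\alpha$. Then $\Delta\log|\alpha|=2\pi\sum\delta_{z_j}-1$. So for some constant $a$,
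$$\log|\alpha|=a-2\pi\sum_jG(\cdot,z_j).$$
By (5), $\log\|\alpha\|\le a+C\log g$. By (6),
$$\int\log|\alpha|\,d\mu\ge a-C\frac g\ell\bigl(1+e^{-w}\log g\bigr).$$
The two inequalities give the claim. ∎

We now make Scheiderer's argument quantitative: sums of real points fill a small ball in the Jacobian, and a multiple of that ball fills a component.

*Proof of Theorem B.* For $r\le g/2$, Theorem A gives $\log\mathrm N(X)\ge\pi g/(16\lambda)-\log(53g^3)$. Also $\mathrm N(X)\ge g$ for reasons of dimension. Together these give the lower bound.

For the upper bound, let $v(x)\in V^*$ be evaluation on the unit tangent vector of $X(\mathbb R)$ at $x$. Choose real points $x_1,\dots,x_g$ maximizing $|\det(v(x_1),\dots,v(x_g))|$. By Cramer's rule, each $v(x)$ is a combination of the $v(x_j)$ with coefficients in $[-1,1]$. Proposition 4.1 then gives
$$\|\alpha\|\le K\sum_j|v(x_j)(\alpha)|\qquad(\alpha\in V).\tag{7}$$

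Write $x_j(t)$ for the point at signed distance $t$ from $x_j$ along $X(\mathbb R)$. Give $\mathbb R^g$ the maximum norm, and define
$$\Phi\colon\mathbb R^g\to V^*,\qquad\Phi(t)(\alpha)=\sum_j\int_{x_j}^{x_j(t_j)}\alpha .$$
By (7) and duality, $\|D\Phi(0)^{-1}\|\le K$. By Cauchy's estimates, $\|D\Phi(t)-D\Phi(0)\|\le Cg\|t\|$. The contraction principle shows that the image of $\Phi$ contains the ball of radius $c/(gK^2)$ about $0$. By Lemma 3.1, $k\Phi$ maps onto $V^*/\Lambda$ for some positive integer $k\le Cg^3K^2$.

Let $L$ be a class of degree $m\ge kg+r$. Choose an effective divisor $E$ on $X(\mathbb R)$ of degree $m-kg$ with the same parities on the $S_i$ as $L-k\sum x_j$. Then $L-E-k\sum x_j$ lies in the identity component, so it equals $k\Phi(t)$ for some $t$. This means that
$$L\sim E+k\sum_jx_j(t_j).$$
Hence $\mathrm N(X)\le Cg^4K^2$. Since $\ell\asymp\lambda$, this is the upper bound. ∎

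## 5. Examples

### 5.1. Fermat curves and modular curves

Suppose that $X(\mathbb R)$ is covered by the images of $[-1+\varepsilon,1-\varepsilon]$ under a bounded number of real discs. Cover this interval by $O(\log(2/\varepsilon))$ discs whose radii decrease geometrically towards $\pm1$, and whose doubles lie in $\mathbb D$ with bounded overlap. Lemma 2.2 gives
$$\lambda(X)\le C\log(2/\varepsilon),\qquad r\le C.\tag{8}$$

*Proof of Theorem D (1).* At a real point of the Fermat curve, the largest of $|x|^d,|y|^d,|z|^d$ is the sum of the other two. Normalize a coordinate of largest absolute value to $1$, and let $t$ be one of smallest absolute value. Then $|t|\le2^{-1/d}$, and the third coordinate is $\pm(1\pm t^d)^{1/d}$.

These formulas define a bounded number of real discs, parametrized by $|t|<1$. So (8) gives $\lambda\le C\log d$. Now apply Theorem A with $g=(d-1)(d-2)/2$. ∎

*Proof of Theorem D (2).* Conjugation on $X_0(p)$ is induced by $\tau\mapsto-\bar\tau$. A non-cuspidal real point therefore lifts to the axis of a reflection
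$$\tau\mapsto\frac{a\bar\tau+b}{c\bar\tau-a},\qquad a,b,c\in\mathbb Z,\quad a^2+bc=1,\quad p\mid c .$$
Such an axis joins two cusps, and each cusp is equivalent to $\infty$ or $0$. The axes ending at $\infty$ are the lines $\operatorname{Re}\tau\in\frac12\mathbb Z$. Thus the real locus is covered by the cusps, the lines $\operatorname{Re}\tau=0$ and $\operatorname{Re}\tau=\frac12$, and their images under the Fricke involution $w_p$.

The matrices
$$\begin{pmatrix}0&-1\\p&0\end{pmatrix},\qquad\begin{pmatrix}p&-(p+1)/2\\2p&-p\end{pmatrix}$$
both induce $w_p$. They reverse these two lines, with fixed points at heights $1/\sqrt p$ and $1/(2\sqrt p)$. In the coordinate $q=e^{2\pi\mathrm i\tau}$, the real locus is therefore covered by the real interval $|q|\le e^{-\pi/\sqrt p}$ and its image under $w_p$.

The disc $|q|<e^{-2\pi/p}$ embeds in $X_0(p)$. Indeed, any $\gamma\in\Gamma_0(p)$ not fixing $\infty$ satisfies $\operatorname{Im}\gamma\tau\le1/(p^2\operatorname{Im}\tau)$. So (8) applies with $\varepsilon\asymp p^{-1/2}$ and gives $\lambda\le C\log p$. Now apply Theorem A with $g=p/12+O(1)$. ∎

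### 5.2. Random plane curves

A Kostlan form $F$ of degree $d$ is the centred Gaussian ternary form with covariance $(x\cdot y)^d$. Its distribution is invariant under $\mathrm O(3)$, and its zero set $X$ is almost surely smooth.

*Proof of Theorem D (3).* Choose a maximal $\frac12d^{-1/2}$-separated subset of $\mathbb{RP}^2$. It has $O(d)$ points. At each of them, take orthonormal coordinates in which the point is $(1:0:0)$, and put $f(u)=F(1,u/\sqrt d)$ for $u\in\mathbb C^2$. The real discs $|u|\le1$ cover $\mathbb{RP}^2$, and the complex balls $|u|\le3$ have bounded overlap.

Fix one chart, and let $Q$ be the supremum of $|f|$ on the complex ball $|u|\le4$. We have $\mathbb E|f(u)|^2\le e^{|u|^2}$, so $\mathbb EQ\le C$ by the mean value inequality. Conditioning on $f(u_0)=0$ at a real point $u_0$ only decreases variances. So the same bound holds for the conditional expectation.

Put $\rho(u)=c|\nabla f(u)|/Q$ with $c$ small. By Cauchy's estimates, on $|u|\le3$ the function $\rho$ is at most $\frac1{100}$ and is $\frac1{100}$-Lipschitz. Let $u$ be a real zero with $|u|\le1$. Consider the bidisc of radius $10\rho(u)$ about $u$ with axes tangent and normal to $X$. By the implicit function theorem, $X$ meets this bidisc in a graph over the tangent disc. This graph is a real disc.

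Choose a maximal family of real zeros $u_j$ with $|u_j|\le1$ such that the planar discs of radii $\rho(u_j)$ about them are disjoint. Every real zero with $|u|\le1$ lies within $3\rho(u_j)$ of some $u_j$. Intersecting graphs have comparable radii, so by disjointness the graphs have bounded overlap.

Each planar disc contains an arc of $X(\mathbb R)$ of length at least $2\rho(u_j)$. The number of points $u_j$ is therefore at most $\int ds/\rho$, taken over the real zeros with $|u|\le2$. The weighted Kac–Rice formula [AW, Ch. 6] gives
$$\mathbb E\int\frac{Q}{|\nabla f|}\,ds=\int_{u\in\mathbb R^2,\,|u|\le2}\frac{\mathbb E[\,Q\mid f(u)=0\,]}{\sqrt{2\pi\operatorname{Var}f(u)}}\,du\le C .$$

Summing over the charts, we obtain a cover as in Lemma 2.2 with $b\le C$ and $\mathbb En\le Cd$. By Markov's inequality, with probability at least $1-\varepsilon$, either $X(\mathbb R)$ is empty or both $\lambda$ and $r$ are at most $Cd/\varepsilon$. In the first case $\mathrm N(X)=\infty$. In the second, Theorem A gives $\log\mathrm N(X)\ge c\,\varepsilon d$ for large $d$. ∎

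### 5.3. Hurwitz curves

*Proof of Theorem D (4).* The reflection group $T$ of the $(2,3,7)$ triangle is the projective unit group of a maximal order in a quaternion algebra over $\mathbb Q(\cos\frac{2\pi}7)$. For $p\equiv\pm1\bmod7$, reduction modulo a prime above $p$ maps $T$ to $\mathrm{PGL}_2(\mathbb F_p)$. The orientation-preserving subgroup maps onto $\mathrm{PSL}_2(\mathbb F_p)$. The kernel $\Gamma$ of this last map uniformizes a Hurwitz curve $X$ of genus $g\asymp p^3$ [Mac], [KSV].

We use two known facts about these congruence curves. First, $\operatorname{sys}(X)\ge\frac43\log g-C$ [KSV]. Second, $\operatorname{gap}(X)\ge3/16$, by the theorems of Jacquet–Langlands and Gelbart–Jacquet; see [Vig].

Let $\sigma\in T/\Gamma$ be the real structure induced by a side reflection. The group $T/\Gamma$ embeds in $\mathrm{PGL}_2(\mathbb F_p)\times\mathbb Z/2$ and contains $\mathrm{PSL}_2(\mathbb F_p)$. A reflection has trace zero, so $\sigma$ maps to a nontrivial involution in $\mathrm{PGL}_2(\mathbb F_p)$. Its centralizer in $T/\Gamma$ thus has order $z\asymp p$.

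The real locus is a union of sides of triangles. There are three orbits of sides, and in each of them $\sigma$ fixes either no side or exactly $z/2$ sides. Hence $\ell\asymp p$. Lemma 2.3 gives $\lambda\asymp p$ and $r\le Cp$. By Theorem B, $\log\mathrm N(X)\asymp p^2\asymp g^{2/3}$. ∎

### 5.4. A family of genus two

For $0<\varepsilon<\frac12$, let $X_\varepsilon$ be the curve
$$w^2=(1+z^2)\bigl((1-\varepsilon)^2+z^2\bigr)\bigl((1+\varepsilon)^2+z^2\bigr)$$
studied in [BKP]. It has $g=h=2$ and $r=1$.

In the coordinate $\zeta=(z-\mathrm i)/(z+\mathrm i)$, three branch points lie in $|\zeta|<\varepsilon$ and three in $|\zeta|>1/\varepsilon$. The preimage of $\varepsilon\le|\zeta|\le1/\varepsilon$ is therefore a connected unramified double cover. It is a collar of modulus $\frac1{2\pi}\log(1/\varepsilon)$. Theorem A gives
$$\mathrm N(X_\varepsilon)\ge\frac{e^{\pi/\lambda}}{424}\ge\frac1{424\sqrt\varepsilon}.$$
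By [BKP, §5.2], $\mathrm N(X_\varepsilon)=O(\varepsilon^{-1/2})$. So Theorem A becomes false if $\pi/4$ is replaced by any larger number.
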